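\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\areg}{\mathfrak a^*_{\mathrm{reg}}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the \(L^2\)-Poisson integral representation of eigensections of a line bundle over \(SU(r,r+b)/S(U(r)\times U(r+b))\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a homogeneous line bundle over the noncompact complex Grassmann manifold and a real regular spectral parameter. Boussejra, Imesmad and Ouald Chaib characterized the Poisson transforms of \(L^2\)-sections by their growth on balls, with uniform two-sided estimates, an exact limit for the norm, and an inversion formula. We give a short proof of their whole theorem. It rests on a Fourier restriction estimate with asymptotically sharp constant and on the mean value property. It needs no estimate of spherical functions near the walls of the Weyl chamber, no asymptotic expansion of general Poisson transforms, and no hyperfunction boundary values.
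\end{abstract}

\section{Introduction and main result}

Let \(G=SU(r,r+b)\) and \(K=S(U(r)\times U(r+b))\), where \(r\geq1\) and \(b\geq0\). Write \(g\in\kappa(g)\e^{H(g)}N\) according to an Iwasawa decomposition \(G=KAN\). Let \(\fa\) be the Lie algebra of \(A\), and \(M\) the centralizer of \(A\) in \(K\). For \(l\in\Z\), the character \(\tau_l(\mathrm{diag}(k_1,k_2))=(\det k_1)^l\) of \(K\) defines a line bundle \(E_l\) over \(G/K\). Its sections are the functions \(F\) on \(G\) with
\[
F(gk)=\tau_l(k)^{-1}F(g),\qquad g\in G,\ k\in K.
\]
The boundary data form the space \(L^2(K,\tau_l)\) of those \(f\in L^2(K)\) with \(f(km)=\tau_l(m)^{-1}f(k)\) for \(m\in M\). For \(\lambda\in\fa^*\), the Poisson transform of \(f\) is the section
\[
P_{\lambda,l}f(g)=\int_K\e^{-(i\lambda+\rho)H(g^{-1}k)}\tau_l(\kappa(g^{-1}k))f(k)\dd k .
\]
The algebra \(\mathbb D(E_l)\) of invariant differential operators acts on the kernel of this integral by a character \(\chi_{\lambda,l}\). Hence \(P_{\lambda,l}f\) lies in the space \(\mathcal E_{\lambda,l}(G)\) of smooth sections with \(DF=\chi_{\lambda,l}(D)F\) for all \(D\in\mathbb D(E_l)\).

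For regular \(\lambda\), every element of \(\mathcal E_{\lambda,l}(G)\) is the Poisson transform of a hyperfunction, by Shimeno's extension \cite{Sh1} of the Helgason conjecture to line bundles. The question of which eigenfunctions have square integrable boundary values was raised for the trivial bundle by Strichartz \cite[Conjecture 4.5]{S}. It was answered by Ionescu \cite{I} in rank one and by Kaizuka \cite{Ka} in every rank. Boussejra, Imesmad and Ouald Chaib \cite{BIO} then treated the bundles \(E_l\). For vector bundles in rank one, see \cite{BO,BK}.

To state the result of \cite{BIO}, let \(B(R)\) be the ball of radius \(R\) around \(o=eK\), regarded as a subset of \(G\). Denote by \(\mathcal E^2_{\lambda,l}(G)\) the space of \(F\in\mathcal E_{\lambda,l}(G)\) for which
\[
\|F\|_*=\sup_{R>1}\Big(\frac1{R^r}\int_{B(R)}|F(g)|^2\dd g\Big)^{1/2}
\]
is finite. Put \(\gamma_r=2^{-r/2}\Gamma(r/2+1)^{-1}\), and let \(c(\lambda,l)\) be the \(c\)-function, recalled in (\ref{c}).

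\begin{theorem}[{\cite[Theorem 1.1]{BIO}}]\label{main}
Fix \(l\in\Z\). There is a constant \(C>0\) such that the following holds for every \(\lambda\in\areg\).
\begin{itemize}
\item[(i)] Each \(f\in L^2(K,\tau_l)\) satisfies
\begin{equation}\label{twosided}
C^{-1}|c(\lambda,l)|\,\|f\|_2\leq\|P_{\lambda,l}f\|_*\leq C|c(\lambda,l)|\,\|f\|_2
\end{equation}
and
\begin{equation}\label{limit}
\lim_{R\to\infty}\frac1{R^r}\int_{B(R)}|P_{\lambda,l}f(g)|^2\dd g=\gamma_r|c(\lambda,l)|^2\|f\|_2^2 .
\end{equation}
\item[(ii)] The map \(P_{\lambda,l}:L^2(K,\tau_l)\to\mathcal E^2_{\lambda,l}(G)\) is a topological isomorphism.
\item[(iii)] Its inverse sends \(F\) to the limit in \(L^2(K,\tau_l)\), as \(R\to\infty\), of
\begin{equation}\label{fR}
f_R(k)=\frac1{\gamma_r|c(\lambda,l)|^2R^r}\int_{B(R)}\e^{(i\lambda-\rho)H(g^{-1}k)}\tau_{-l}(\kappa(g^{-1}k))F(g)\dd g .
\end{equation}
\end{itemize}
\end{theorem}

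Our purpose is to give a simpler proof. The one in \cite{BIO} follows Kaizuka's scheme, as do the later papers \cite{BO,BK}. A Fourier restriction estimate gives the upper bound in (\ref{twosided}). Most of the work goes into (\ref{limit}): the spherical function is estimated up to the walls of the Weyl chamber by induction on the rank, and an asymptotic expansion of every \(P_{\lambda,l}f\) is deduced by means of intertwining operators and a comparison of the Cartan and Iwasawa decompositions. Parts (ii) and (iii) then use Shimeno's theorem on hyperfunctions and expansions in \(K\)-types.

We keep only the first of these steps, and we keep track of its constant. The proof has three parts.
\begin{enumerate}
\item Localizing at distance \(R^{-1/2}\) from \(\lambda\) gives the restriction estimate with the constant of (\ref{limit}), up to a factor \(1+o(1)\) (Section 3).
\item For the spherical function, only the lower bound in (\ref{limit}) remains to be proved. This follows from Fatou's lemma in the open chamber, so the walls play no role (Section 4).
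\item For any \(F\in\mathcal E^2_{\lambda,l}(G)\), the mean value property now shows that \(P_{\lambda,l}f_R\to F\) pointwise. So \(f_R\) converges weakly, which gives surjectivity and (\ref{limit}) together. The sharp constant makes the convergence strong (Section 5).
\end{enumerate}
The four standard results that we quote are stated as (A)--(D) in Section 2. No result of \cite{BIO} or \cite{Ka} is used.

Several ideas are borrowed. The reduction of the restriction estimate to Euclidean analysis through the Radon transform is due to Anker \cite{A} and is used in \cite{Ka,BIO}. The Riemann--Lebesgue computation in Section 4 is the one in \cite{BIO}. Obtaining the sharp constant by localization is analogous to the classical asymptotics of Christoffel functions; see \cite{MNT}. Moving the center of a large ball at the cost of a thin shell is the F{\o}lner-type argument by which Kazhdan and Yom Din \cite[Section 2]{KY} derive asymptotic Schur orthogonality relations. Here we apply it to an eigensection that is not yet known to be a matrix coefficient.

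\section{Notation and Preliminaries}

We use the usual coordinates \(\mu=\sum_{j=1}^r\mu_j\alpha_j\) on \(\fa^*\). The positive restricted roots are \(\alpha_j\), \(2\alpha_j\) and \(\alpha_i\pm\alpha_j\) \((i<j)\), with multiplicities \(m_\alpha=2b\), \(1\) and \(2\). Let \(\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha\), and let \(\fa^+\) be the open positive chamber. The Weyl group \(W\) acts by permutations and sign changes of the coordinates. The set \(\areg\) consists of the \(\lambda\in\fa^*\) whose images \(s\lambda\), \(s\in W\), are distinct.

The Killing form gives the norms on \(\fa\) and \(\fa^*\) and the distance \(d\) on \(G/K\). Thus \(B(R)=\{g\in G:d(o,g\cdot o)<R\}\). We write \(\fa(R)=\{H\in\fa:|H|<R\}\) and \(\fa^+(R)=\fa(R)\cap\fa^+\). Constants denoted by \(C\) depend only on \(r\), \(b\) and \(l\). The inner product of \(L^2(K,\tau_l)\) is linear in the first variable.

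\subsection{Integral formulas}

The measure \(\mathrm dk\) has mass one. The measures \(\mathrm dH\) on \(\fa\) and \(\mathrm d\mu\) on \(\fa^*\) are \((2\pi)^{-r/2}\) times the Euclidean ones. Then the Fourier transform \(\widehat u(\mu)=\int_\fa\e^{-i\mu(H)}u(H)\dd H\) is unitary, and \(\fa(R)\) has measure \(\gamma_rR^r\). The Haar measure of \(G\) is fixed by
\begin{equation}\label{polar}
\int_Gu(g)\dd g=\int_K\int_{\fa^+}\int_Ku(k\e^Hk')\Delta(H)\dd k\dd H\dd k',\qquad
\Delta(H)=\prod_{\alpha>0}(2\sinh\alpha(H))^{m_\alpha},
\end{equation}
and \(\|F\|\) is the norm of \(L^2(G)\). In the coordinates \(g=\e^Hnk\) one has \(\mathrm dg=\mathrm dH\dd n\dd k\) for a suitable Haar measure on \(N\), and
\begin{equation}\label{horo}
d(o,\e^Hn\cdot o)\geq|H| .
\end{equation}
See \cite{He} for these facts.

\subsection{The Poisson transform and the spherical function}

For \(\lambda\in\fa^*\), the unitary principal series representation \(\pi_\lambda\) acts on \(L^2(K,\tau_l)\) by
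\[
\pi_\lambda(g)f(k)=\e^{(i\lambda-\rho)H(g^{-1}k)}f(\kappa(g^{-1}k)).
\]
The unit vector \(\xi=\tau_l^{-1}\) satisfies \(\pi_\lambda(k)\xi=\tau_l(k)\xi\) for \(k\in K\), and
\begin{equation}\label{coefficient}
P_{\lambda,l}f(g)=\langle f,\pi_\lambda(g)\xi\rangle .
\end{equation}
The elementary spherical function is \(\varphi_{\lambda,l}=P_{\lambda,l}\xi\). By unitarity,
\begin{equation}\label{kernel}
\varphi_{\lambda,l}(g^{-1}x)=\langle\pi_\lambda(g)\xi,\pi_\lambda(x)\xi\rangle,\qquad
\varphi_{\lambda,l}(kxk')=\tau_l(kk')^{-1}\varphi_{\lambda,l}(x).
\end{equation}
We shall use the following known results.

\medskip\noindent
\textbf{(A) Uniqueness of the spherical function} (\cite{Sh1}; see also \cite[Theorem 1.4]{OS}).
\emph{If \(\Phi\in\mathcal E_{\lambda,l}(G)\) and \(\Phi(kx)=\tau_l(k)^{-1}\Phi(x)\) for all \(k\in K\), \(x\in G\), then \(\Phi=\Phi(e)\varphi_{\lambda,l}\). Moreover \(\varphi_{s\lambda,l}=\varphi_{\lambda,l}\) for \(s\in W\).}

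\medskip\noindent
\textbf{(B) Bruhat's theorem} (\cite{Br}; see also \cite[Theorem 7.2]{Kn}).
\emph{For \(\lambda\in\areg\), the representation \(\pi_\lambda\) is irreducible.}
We need only the consequence that the vectors \(\pi_\lambda(g)\xi\), \(g\in G\), span a dense subspace. By (\ref{coefficient}), this says that \(P_{\lambda,l}\) is injective on \(L^2(K,\tau_l)\).

\medskip\noindent
\textbf{(C) The leading term of the Harish-Chandra series} (\cite{Sh2}; \cite[Part I, Chapters 4 and 5]{HS}).
\emph{For fixed \(\lambda\in\areg\) and fixed \(H\in\fa^+\),}
\[
\lim_{R\to\infty}\Big(\e^{R\rho(H)}\varphi_{\lambda,l}(\e^{RH})-\sum_{s\in W}c(s\lambda,l)\e^{iRs\lambda(H)}\Big)=0,
\]
\emph{where}
\begin{equation}\label{c}
c(\lambda,l)=\frac{c_0}{\prod_{i<j}(\lambda_i^2-\lambda_j^2)}\prod_{j=1}^r
\frac{2^{-i\lambda_j}\Gamma(i\lambda_j)}{\Gamma\big(\frac{b+1+l+i\lambda_j}2\big)\Gamma\big(\frac{b+1-l+i\lambda_j}2\big)}
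\end{equation}
\emph{and the constant \(c_0\neq0\) is determined by \(c(-i\rho,0)=1\).}
No uniformity in \(H\) or \(\lambda\) will be required.

\subsection{The Helgason--Fourier transform}

Let \(F\) be a square integrable section vanishing outside a ball. Its Helgason--Fourier transform at \(\mu\in\fa^*\) is the vector \(\widetilde F(\mu)=\int_GF(g)\pi_\mu(g)\xi\dd g\), that is,
\begin{equation}\label{HF}
\widetilde F(\mu)(k)=\int_G\e^{(i\mu-\rho)H(g^{-1}k)}\tau_{-l}(\kappa(g^{-1}k))F(g)\dd g .
\end{equation}
From (\ref{coefficient}) we get
\begin{equation}\label{adjoint}
\langle\widetilde F(\mu),f\rangle=\int_GF(g)\overline{P_{\mu,l}f(g)}\dd g .
\end{equation}
By (\ref{kernel}), \(\|\widetilde F(\mu)\|_2^2=\iint F(g)\overline{F(x)}\varphi_{\mu,l}(g^{-1}x)\dd g\dd x\). So \(\|\widetilde F(\mu)\|_2\) is \(W\)-invariant in \(\mu\), by (A).

The Plancherel formula for \(E_l\) writes \(\|F\|^2\) as a sum of nonnegative contributions, one for each series of representations. We retain that of the \(\pi_\mu\).

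\medskip\noindent
\textbf{(D) The Plancherel inequality} (\cite[Theorem 6.11]{Sh2}, \cite{Ca}).
\emph{Every smooth compactly supported section \(F\) satisfies}
\[
\frac1{|W|}\int_{\fa^*}\|\widetilde F(\mu)\|_2^2\,|c(\mu,l)|^{-2}\dd\mu\leq\|F\|^2 .
\]

For such \(F\), the substitution \(g=k\e^Hnk'\) in (\ref{HF}) gives \(H(g^{-1}k)=-H\) and \(\kappa(g^{-1}k)=k'^{-1}\). Therefore
\begin{equation}\label{slice}
\widetilde F(\mu)(k)=\widehat{\mathcal R_kF}(\mu),\qquad\text{where}\quad
\mathcal R_kF(H)=\e^{\rho(H)}\int_NF(k\e^Hn)\dd n .
\end{equation}
If \(F\) is supported in \(B(R)\), then \(\mathcal R_kF\in C_c^\infty(\fa(R))\) by (\ref{horo}).

\section{A sharp Fourier restriction theorem}

For \(\lambda\in\areg\) we abbreviate
\[
v_\lambda(R)=\gamma_r|c(\lambda,l)|^2R^r .
\]
This section is devoted to the following estimate.

\begin{proposition}\label{restriction}
There are numbers \(\beta_\lambda(R)\), for \(\lambda\in\areg\) and \(R>1\), such that
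\begin{equation}\label{res}
\|\widetilde F(\lambda)\|_2^2\leq\beta_\lambda(R)\,v_\lambda(R)\,\|F\|^2
\end{equation}
for all square integrable sections \(F\) vanishing outside \(B(R)\), and
\begin{equation}\label{beta}
\sup_{\lambda,R}\beta_\lambda(R)\leq C,\qquad\limsup_{R\to\infty}\beta_\lambda(R)\leq1\quad\text{for each }\lambda .
\end{equation}
\end{proposition}

We first remove the singularities of the \(c\)-function, in the same way as \cite{BIO}. Let \(\varepsilon=0\) if \(|l|-b-1\in\{0,2,4,\dots\}\), and \(\varepsilon=1\) otherwise. For \(\mu\in\areg\) set
\[
p(\mu)=\prod_j\mu_j^{\varepsilon}\prod_{i<j}(\mu_i^2-\mu_j^2),\qquad w(\mu)=|p(\mu)c(\mu,l)|^2 .
\]

\begin{lemma}\label{weight}
On \(\areg\), the functions \(|c(\cdot,l)|\) and \(w\) are positive, continuous and \(W\)-invariant, and
\[
w(\mu)\leq C(1+|\mu-\lambda|)^{r(2b+1)}w(\lambda),\qquad\lambda,\mu\in\areg .
\]
\end{lemma}

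\begin{proof}
By (\ref{c}), \(w(\mu)=|c_0|^2\prod_jq(\mu_j)\) with
\[
q(t)=\bigg|\frac{t^\varepsilon\,\Gamma(it)}{\Gamma\big(\frac{b+1+l+it}2\big)\Gamma\big(\frac{b+1-l+it}2\big)}\bigg|^2 .
\]
The function \(q\) is even, positive and continuous on \(\R\setminus\{0\}\), which gives the first assertion. At \(t=0\), the numerator and the denominator both have a simple pole if \(\varepsilon=0\), and both have a finite nonzero limit if \(\varepsilon=1\). So \(q\) extends to a positive continuous function on \(\R\). Stirling's formula \(|\Gamma(x+iy)|^2\sim2\pi|y|^{2x-1}\e^{-\pi|y|}\) now shows that \(q(t)\) lies between two positive multiples of \((1+|t|)^{2\varepsilon-1-2b}\). To conclude, use \(\big(\frac{1+|t|}{1+|t'|}\big)^{\pm1}\leq1+|t-t'|\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{restriction}]
By density we may take \(F\) smooth with compact support in \(B(R)\). Fix once and for all \(\eta\in C_c^\infty(\fa(1))\) with \(\eta\geq0\) and \(\int\eta\dd H=1\). Then \(\widehat\eta\) is a Schwartz function and \(|\widehat\eta|\leq\widehat\eta(0)=1\). Put \(S=\sqrt R\).

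Convolve \(\mathcal R_kF\) with \(S^{-r}\e^{i\lambda(H)}\eta(H/S)\), and apply the constant coefficient operator \(p(-i\partial)\). The result is a function \(u_k\in C_c^\infty(\fa(R+S))\), and by (\ref{slice})
\[
\widehat{u_k}(\mu)=p(\mu)\,\widehat\eta(S(\mu-\lambda))\,\widetilde F(\mu)(k).
\]
The Cauchy--Schwarz inequality on \(\fa(R+S)\) and the Euclidean Plancherel formula give
\[
|\widehat{u_k}(\lambda)|^2\leq\gamma_r(R+S)^r\int_{\fa^*}|\widehat{u_k}(\mu)|^2\dd\mu .
\]
Integrating over \(K\) and dividing by \(|p(\lambda)|^2\), we obtain
\[
\|\widetilde F(\lambda)\|_2^2\leq v_\lambda(R+S)\int_{\fa^*}h(\mu)\,\|\widetilde F(\mu)\|_2^2\,|c(\mu,l)|^{-2}\dd\mu,
\qquad h(\mu)=\frac{w(\mu)}{w(\lambda)}\,|\widehat\eta(S(\mu-\lambda))|^2 .
\]
The factor multiplying \(h\) is \(W\)-invariant, so we may replace \(h\) by its average over \(W\). Then (D) yields (\ref{res}) with
\[
\beta_\lambda(R)=(1+R^{-1/2})^r\sup_{\mu\in\areg}\sum_{s\in W}h(s\mu).
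\]

It remains to check (\ref{beta}). Since \(S\geq1\), Lemma \ref{weight} and the rapid decay of \(\widehat\eta\) give
\begin{equation}\label{decay}
h(\mu)\leq C(1+S|\mu-\lambda|)^{-1},
\end{equation}
with \(C\) independent of \(\lambda\), \(\mu\) and \(R\). This proves the uniform bound.

Now fix \(\lambda\), and let \(0<\delta<\frac12\min_{s\neq1}|s\lambda-\lambda|\). The balls of radius \(\delta\) around the points \(s^{-1}\lambda\) are disjoint. So for each \(\mu\) there is at most one \(s\in W\) with \(|s\mu-\lambda|<\delta\). Using \(|\widehat\eta|\leq1\) for that term and (\ref{decay}) for the others, we find
\[
\sup_\mu\sum_{s\in W}h(s\mu)\leq\sup_{|\nu-\lambda|<\delta}\frac{w(\nu)}{w(\lambda)}+\frac{C|W|}{1+\delta\sqrt R}.
\]
Let \(R\to\infty\) and then \(\delta\to0\). Since \(w\) is continuous at \(\lambda\), we get \(\limsup\beta_\lambda(R)\leq1\).
\end{proof}

\begin{corollary}\label{upper}
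For \(\lambda\in\areg\), \(R>1\) and \(f\in L^2(K,\tau_l)\),
\[
\int_{B(R)}|P_{\lambda,l}f(g)|^2\dd g\leq\beta_\lambda(R)\,v_\lambda(R)\,\|f\|_2^2 .
\]
\end{corollary}

\begin{proof}
Take \(F=\mathbf 1_{B(R)}P_{\lambda,l}f\). By (\ref{adjoint}), \(\|F\|^2=\langle\widetilde F(\lambda),f\rangle\leq\|\widetilde F(\lambda)\|_2\|f\|_2\). Now apply (\ref{res}).
\end{proof}

\section{Asymptotic formula for the norm of the spherical function}

We next prove (\ref{limit}) for the single vector \(f=\xi\). Set
\[
V_\lambda(R)=\int_{B(R)}|\varphi_{\lambda,l}(g)|^2\dd g .
\]

\begin{proposition}\label{mass}
If \(\lambda\in\areg\), then \(V_\lambda(R)/v_\lambda(R)\to1\) as \(R\to\infty\).
\end{proposition}

\begin{proof}
Corollary \ref{upper} with \(f=\xi\), together with (\ref{beta}), gives \(\limsup V_\lambda(R)/v_\lambda(R)\leq1\).

For the lower bound, define on \(\fa^+(1)\)
\[
T_R(H)=\sum_{s\in W}c(s\lambda,l)\e^{iRs\lambda(H)},\qquad
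D_R(H)=|\varphi_{\lambda,l}(\e^{RH})|^2\Delta(RH)-|T_R(H)|^2 .
\]
By (\ref{polar}) and a dilation,
\[
\frac{V_\lambda(R)}{R^r}=\int_{\fa^+(1)}|T_R(H)|^2\dd H+\int_{\fa^+(1)}D_R(H)\dd H .
\]
The frequencies \(s\lambda\) are distinct, so the cross terms in the first integral tend to \(0\) by the Riemann--Lebesgue lemma. Each of the \(|W|\) diagonal terms equals \(|c(\lambda,l)|^2\gamma_r/|W|\). Hence the first integral tends to \(\gamma_r|c(\lambda,l)|^2\).

For the second integral, note that \(|T_R|\leq|W||c(\lambda,l)|\), and that \(\e^{-2R\rho(H)}\Delta(RH)\to1\) for each \(H\in\fa^+\). So (C) shows that \(D_R\to0\) pointwise. Moreover \(D_R\geq-|W|^2|c(\lambda,l)|^2\), and \(\fa^+(1)\) has finite measure. By Fatou's lemma, the second integral has nonnegative lower limit. Thus \(\liminf V_\lambda(R)/v_\lambda(R)\geq1\).
\end{proof}

\section{The \(L^2\)-range of the Poisson transform}

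The last ingredient is a reproducing formula for eigensections.

\begin{proposition}\label{reproducing}
Let \(\lambda\in\areg\) and \(F\in\mathcal E^2_{\lambda,l}(G)\). For every \(g\in G\),
\[
F(g)=\lim_{R\to\infty}\frac1{v_\lambda(R)}\int_{B(R)}F(x)\overline{\varphi_{\lambda,l}(g^{-1}x)}\dd x .
\]
\end{proposition}

\begin{proof}
The function \(\Phi(y)=\int_KF(gky)\tau_l(k)\dd k\) satisfies the hypotheses of (A), and \(\Phi(e)=F(g)\). This gives the mean value property
\[
\int_KF(gky)\tau_l(k)\dd k=F(g)\varphi_{\lambda,l}(y).
\]
Let \(t=d(o,g\cdot o)\) and \(R>t+1\). In the next integral, substitute \(x=gky\) with \(y\in B(R-t)\), and average over \(k\in K\). Since \(\overline{\varphi_{\lambda,l}(ky)}=\tau_l(k)\overline{\varphi_{\lambda,l}(y)}\), we get
\[
\int_{gB(R-t)}F(x)\overline{\varphi_{\lambda,l}(g^{-1}x)}\dd x=F(g)V_\lambda(R-t).
\]
By the triangle inequality, \(gB(R-t)\subset B(R)\subset gB(R+t)\). The Cauchy--Schwarz inequality on \(B(R)\setminus gB(R-t)\) therefore gives
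\[
\bigg|\int_{B(R)}F(x)\overline{\varphi_{\lambda,l}(g^{-1}x)}\dd x-F(g)V_\lambda(R-t)\bigg|
\leq\|F\|_*R^{r/2}\big(V_\lambda(R+t)-V_\lambda(R-t)\big)^{1/2}.
\]
By Proposition \ref{mass}, \(V_\lambda(R\pm t)=v_\lambda(R)+o(R^r)\). In particular the right side is \(o(R^r)\). Dividing by \(v_\lambda(R)\) completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Corollary \ref{upper} and (\ref{beta}) give the upper bound in (\ref{twosided}), with a constant independent of \(\lambda\). Thus \(P_{\lambda,l}\) maps \(L^2(K,\tau_l)\) into \(\mathcal E^2_{\lambda,l}(G)\). It is injective by (B).

Let \(F\in\mathcal E^2_{\lambda,l}(G)\) be arbitrary. By (\ref{HF}), the function (\ref{fR}) is
\[
f_R=\frac1{v_\lambda(R)}\int_{B(R)}F(x)\pi_\lambda(x)\xi\dd x .
\]
Proposition \ref{restriction}, applied to \(\mathbf 1_{B(R)}F\), gives
\begin{equation}\label{normfR}
\|f_R\|_2^2\leq\frac{\beta_\lambda(R)}{v_\lambda(R)}\int_{B(R)}|F(x)|^2\dd x ,
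\end{equation}
so the family \((f_R)_{R>1}\) is bounded in \(L^2(K,\tau_l)\).

\emph{Surjectivity.} By (\ref{kernel}) and Proposition \ref{reproducing},
\[
\langle f_R,\pi_\lambda(g)\xi\rangle=\frac1{v_\lambda(R)}\int_{B(R)}F(x)\overline{\varphi_{\lambda,l}(g^{-1}x)}\dd x\longrightarrow F(g)
\qquad(g\in G).
\]
The vectors \(\pi_\lambda(g)\xi\) span a dense subspace and \((f_R)\) is bounded. Hence \(f_R\) converges weakly to some \(f\in L^2(K,\tau_l)\), and \(P_{\lambda,l}f=F\) by (\ref{coefficient}). So \(P_{\lambda,l}\) is a bijection onto \(\mathcal E^2_{\lambda,l}(G)\). In particular, every \(f\in L^2(K,\tau_l)\) arises in this way, from \(F=P_{\lambda,l}f\).

\emph{The limit formula.} By (\ref{adjoint}) and the weak convergence,
\begin{equation}\label{final}
\frac1{v_\lambda(R)}\int_{B(R)}|F(x)|^2\dd x=\langle f_R,f\rangle\longrightarrow\|f\|_2^2 .
\end{equation}
This is (\ref{limit}). It implies \(\|P_{\lambda,l}f\|_*\geq\gamma_r^{1/2}|c(\lambda,l)|\,\|f\|_2\), which completes (i) and (ii).

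\emph{Inversion.} From (\ref{normfR}), (\ref{final}) and (\ref{beta}) we get \(\limsup\|f_R\|_2^2\leq\|f\|_2^2\). Consequently
\[
\|f_R-f\|_2^2=\|f_R\|_2^2-2\,\mathrm{Re}\langle f_R,f\rangle+\|f\|_2^2\longrightarrow0,
\]
which is (iii).
\end{proof}

\begin{remark}
Beyond the facts of Section 2, the particular group entered only through Lemma \ref{weight}. For the trivial bundle over any Riemannian symmetric space of noncompact type, those facts are classical. The lemma, with another exponent, then follows from the Gindikin--Karpelevich formula if \(p(\mu)\) is the product of \(\langle\mu,\alpha\rangle\) over the indivisible positive roots. So the same argument proves Kaizuka's characterization of the \(L^2\)-range \cite{Ka}. The asymptotic expansions of \(P_{\lambda,l}f\) obtained in \cite{Ka,BIO} are separate results, which we do not reprove.
\end{remark}

\end{document}
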